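\documentclass[10pt,aps,prl,twocolumn,nofootinbib]{revtex4-1}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}
\newcommand{\GF}{G_{\rm F}}
\newcommand{\bv}{{\bf v}}
\newcommand{\bA}{{\bf A}}
\newcommand{\sH}{{\sf H}}
\newcommand{\sC}{{\sf C}}
\newcommand{\sG}{{\sf G}}
\newcommand{\sM}{{\sf M}}
\newcommand{\sF}{{\sf F}}
\newcommand{\sL}{{\sf L}}
\newcommand{\sQ}{{\sf Q}}
\newcommand{\sP}{{\sf P}}
\newcommand{\sX}{{\sf X}}
\newcommand{\Tr}{\mathop{\rm Tr}}
\newcommand{\re}{\mathop{\rm Re}}
\newcommand{\rin}{{\rm in}}
\newcommand{\rout}{{\rm out}}
\allowdisplaybreaks

\begin{document}

\title{Collective Neutrino Flavor Instability Requires a Crossing\\ of Distributions or of Rates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In a uniform neutrino gas whose collisions only damp flavor coherence, collective instability requires a \emph{crossing} of two flavor distributions. We extend this criterion to the full Standard Model Boltzmann collision term, on backgrounds that vary arbitrarily in space and time. We prove that instability requires a sign change either in the difference of the distributions or in the net \emph{rates} of flavor-flipped versions of the collisions. Flavor-blind collisions with matter leave the usual criterion intact. The argument also bounds flavor coherence in the nonlinear evolution, with nonzero mixing. The condition on rates cannot be dropped: we construct stationary gases that are exponentially unstable although their distributions do not cross at any energy or angle.
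\end{abstract}

\maketitle

\emph{Introduction} -- Neutrinos transport energy and lepton number through supernovae and neutron star mergers, at rates that depend on their flavor. They are so dense there that they refract one another~\cite{Pantaleone}, and a tiny flavor coherence can grow exponentially. Locating such collective instabilities is a basic step in assessing their effect on explosions and nucleosynthesis~\cite{JRW,FiorilloReview}.

Three kinds of instability are usually distinguished. \emph{Slow} instabilities are driven by neutrino masses~\cite{Kostelecky,Duan}. \emph{Fast} instabilities are driven by anisotropy and survive in the massless limit~\cite{Sawyer,Izaguirre}. \emph{Collisional} instabilities arise when different parts of the gas lose coherence at different rates~\cite{JohnsCFI}. Collisions do more than erase coherence, however. Scattering and pair processes move it between momenta, and neutral-current scattering alone can destabilize a gas with crossed distributions~\cite{JohnsXiong}.

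The general test for instability uses the flavor-difference distribution (FDD). Morinaga showed that fast instability is equivalent to a sign change of the energy-integrated FDD~\cite{Morinaga}. Dasgupta proved that a crossing of the FDD is necessary for any linear instability of a uniform background, if collisions are treated in the relaxation approximation~\cite{Dasgupta}. Johns~\cite{JohnsErgodic} and Fiorillo and Raffelt~\cite{FR1} traced the necessity to lepton-number conservation. Their argument needs no linearization in a collisionless gas, and ref.~\cite{FR1} also applies it to slow and collisional instabilities. An $H$-theorem has been derived for collisional instabilities as well~\cite{FRunify}. Recent work on sufficiency finds that a crossing must be supplemented by further conditions~\cite{DM,FRinsuff}. To our knowledge, a question raised in ref.~\cite{Dasgupta} has remained open: is a crossing still necessary when the non-damping parts of the collision term are kept?

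In this \emph{Letter} we show that it is not, and we prove the criterion that replaces it. We first derive an exact balance law that includes emission, absorption, scattering, pair processes, and neutrino-neutrino collisions, all with Pauli blocking. We use it to prove that instability requires an FDD crossing or a ``rate crossing'', and then extend the argument to nonlinear evolution. Finally, we exhibit instabilities that have only a rate crossing.

\emph{Balance Law with Collisions} -- We label modes by $\Gamma=\{E,\bv\}$, with $E<0$ for antineutrinos, $v^\alpha=(1,\bv)$, and $d\Gamma=E^2dE\,d\bv/(2\pi)^3$. For $E>0$, $\rho_\Gamma$ is the $N\times N$ neutrino occupation matrix. For $E<0$ it is $1-\bar\rho$, where $\bar\rho$ is the antineutrino matrix. Thus $0\le\rho_\Gamma\le1$, and the kinetic equation is~\cite{SiglRaffelt}
\begin{align}
v^\alpha\partial_\alpha\rho_\Gamma&=-i[\sH_\Gamma,\rho_\Gamma]+\sC_\Gamma\,,\label{eq:qke}\\
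\sH_\Gamma&=\frac{\sM^2}{2E}+\sqrt2\GF\,v_\alpha\bigl(\sF_{\rm bkg}^\alpha+\sF_\nu^\alpha\bigr)\,.
\end{align}
The charged-lepton current $\sF^\alpha_{\rm bkg}$ is flavor-diagonal, and $\sF_\nu^\alpha=\int d\Gamma\,v^\alpha[\rho_\Gamma-\theta(-E)]$. The metric is $(+,-,-,-)$. Every property of the medium may depend on position and time. We consider solutions that are absolutely continuous along trajectories and for which the integrals below converge absolutely.

The collision term is $\sC=\sC^{\rm ea}+\sC^{\rm sc}$~\cite{SiglRaffelt,Blaschke,Froustey}. Emission and absorption give
\begin{equation}
\sC^{\rm ea}_\Gamma=\tfrac12\bigl\{\kappa_\Gamma,\hat f_\Gamma-\rho_\Gamma\bigr\}\,.\label{eq:ea}
\end{equation}
Here $\kappa$ and $\hat f$ are diagonal. Their entries are the opacity $\kappa_c\ge0$ of flavor $c$ and the \emph{source occupation} $\hat f_c$ toward which the medium drives that flavor. Reactions such as inverse muon decay have the same form, with coefficients that depend on the diagonal of $\rho$. This dependence does not affect the proofs.

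In our convention pair processes are scatterings between positive and negative $E$. Each remaining reaction $r$ therefore takes one or two ``in'' modes to equally many ``out'' modes. It has a kernel $R\ge0$, which may contain delta functions, and a real symmetric flavor amplitude $\sG$. Its reverse has kernel $\tilde R$ and the same $\sG$. There are two types.

(1) Scattering on matter and pair processes, $\Gamma_1\to\Gamma_2$, have $\sG={\rm diag}(G_c)$. Interference of left- and right-handed couplings is included by diagonalizing their $2\times2$ matrix of kernels. We call such a channel \emph{flavor-blind} if $\sG=1$, as for neutral-current reactions with nucleons.

(2) Collisions among neutrinos and antineutrinos, $\Gamma_1\Gamma_2\to\Gamma_3\Gamma_4$, have $\sG|c,c'\rangle=|c,c'\rangle+|c',c\rangle$ and $\tilde R=R$.

Let $\rho_\rin$ and $(1-\rho)_\rout$ denote tensor products over the in and out modes. The reaction adds $\frac12R\{(1-\rho)_\rout,\sG\rho_\rin\sG\}$ to its out modes and removes $\frac12R\{\rho_\rin,\sG(1-\rho)_\rout\sG\}$ from its in modes. For type (2), each mode receives the partial trace over its partner. For any Hermitian $\sX_\Gamma$, cyclicity of the trace then gives
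\begin{multline}
\int d\Gamma\,\Tr(\sX\,\sC^{\rm sc})=\int dr\,R\\
\times\re\Tr\bigl[(1-\rho)_\rout\bigl(\sX^\rout\sG-\sG\sX^\rin\bigr)\rho_\rin\sG\bigr]\,.\label{eq:weak}
\end{multline}
Superscripts denote sums over modes, e.g., $\sX^\rin=\sX_1\otimes1+1\otimes\sX_2$ for type (2). The symbol $\int dr$ runs over all channels and momenta, so every reaction appears together with its reverse.

We now compare two projectors. The first, $\sQ=\sum_cq_c|c\rangle\langle c|$ with $q_c\in\{0,1\}$, selects a fixed set of flavors. The second, $\sP_\Gamma=\sum_in_i|i\rangle\langle i|$ with $n_i\in\{0,1\}$, selects any set of eigenstates of $\rho_\Gamma=\sum_i\lambda_i|i\rangle\langle i|$. We wish to compute
\begin{equation}
W\equiv-\int d\Gamma\,\Tr[(\sP-\sQ)\,\sC]=W^{\rm ea}+W^{\rm sc}\,.\label{eq:W}
\end{equation}
Since $\sP$ commutes with $\rho$, and $\sQ$ with $\kappa$, equation~\eqref{eq:ea} gives
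\begin{equation}
W^{\rm ea}=\int d\Gamma\sum_{c,i}\kappa_c\,|\langle c|i\rangle|^2\,(q_c-n_i)(\hat f_c-\lambda_i)\,.\label{eq:Wea}
\end{equation}
In equation~\eqref{eq:weak}, $\sX=\sQ$ gives zero because $\sG$ conserves flavor. For $\sX=\sP$ we evaluate the trace using products $|I\rangle$ and $|J\rangle$ of eigenstates of the in and out modes. Let $n_I$ be the sum of the $n_i$ in $I$. Let $\lambda_I$ be the product of the $\lambda_i$, and $h_I$ that of the $1-\lambda_i$. The trace is
\begin{equation}
\sum_{I,J}(n_J-n_I)\,|\langle J|\sG|I\rangle|^2\,\lambda_Ih_J\,.
\end{equation}
In the terms with $n_J>n_I$ we exchange the reaction with its reverse, and $I$ with $J$. The result is
\begin{align}
W^{\rm sc}&=\int dr\sum_{n_I>n_J}(n_I-n_J)\,|\langle J|\sG|I\rangle|^2\,B_{IJ}\,,\label{eq:Wsc}\\
B_{IJ}&=R\,\lambda_Ih_J-\tilde R\,\lambda_Jh_I\,.\label{eq:B}
\end{align}
These are algebraic identities, valid for every $\rho$.

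For the linear problem we take $\sM^2$ diagonal, as usual. The background ${\rm diag}(f_c)$ is \emph{any} diagonal solution of equation~\eqref{eq:qke}. Invariance under flavor-diagonal phase rotations decouples the linearized equations for different pairs of flavors, so we may consider just $e$ and $\mu$. Their FDD is $g_\Gamma=f_e-f_\mu$, which equals $f_{\bar\nu_\mu}-f_{\bar\nu_e}$ for $E<0$. As in refs.~\cite{Airen,Dasgupta}, we write the perturbation as a flavor rotation, $\psi\equiv\rho_{e\mu}=gS$. This is no restriction where $g\neq0$. Then
\begin{align}
v^\alpha\partial_\alpha g&=\sC_{ee}-\sC_{\mu\mu}\,,\label{eq:g}\\
v^\alpha\partial_\alpha\psi&=-i(\omega_E+v_\alpha\Lambda^\alpha)\psi+ig\,v_\alpha A^\alpha+\delta\sC_{e\mu}\,,\label{eq:lin}
\end{align}
where $\omega_E+v_\alpha\Lambda^\alpha=\sH_{ee}-\sH_{\mu\mu}$, with $\omega_E$ the vacuum part, $A^\alpha=\sqrt2\GF\int d\Gamma\,v^\alpha\psi$, and $\delta\sC$ is the linearized collision term.

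We insert these equations in the identity $\partial(g|S|^2)=2\re(S^*\partial\psi)-|S|^2\partial g$ and integrate over $\Gamma$. The first term of equation~\eqref{eq:lin} drops out. So does the second, which gives a multiple of $\re(iA_\alpha^*A^\alpha)=0$. This leaves
\begin{multline}
\partial_\alpha\int d\Gamma\,v^\alpha g|S|^2\\
=\int d\Gamma\,\bigl[2\re(S^*\delta\sC_{e\mu})-|S|^2(\sC_{ee}-\sC_{\mu\mu})\bigr]\,.\label{eq:pre}
\end{multline}

To evaluate the right side, put $\sL=S^*|\mu\rangle\langle e|$ and ${\sf U}=\exp[\epsilon(\sL-\sL^\dagger)]$. Choose $\rho={\sf U}\,{\rm diag}(f_c)\,{\sf U}^\dagger$, $\sQ=|e\rangle\langle e|$, and $\sP={\sf U}\sQ{\sf U}^\dagger$. Then $\rho_{e\mu}=\epsilon gS+O(\epsilon^2)$, and
\begin{equation}
\sP-\sQ=\epsilon(\sL+\sL^\dagger)+\epsilon^2|S|^2\bigl(|\mu\rangle\langle\mu|-|e\rangle\langle e|\bigr)+O(\epsilon^3)\,.
\end{equation}
The right side of equation~\eqref{eq:pre} is therefore the $\epsilon^2$ coefficient of $-W$, which we can read off from equations~\eqref{eq:Wea} and \eqref{eq:Wsc}. The eigenvalues $\lambda_i$ are the $f_c$ for all $\epsilon$. In equation~\eqref{eq:Wea} only the two $e$--$\mu$ overlaps contribute, each equal to $\epsilon^2|S|^2$ at leading order. In equation~\eqref{eq:Wsc} the amplitudes vanish at $\epsilon=0$. At first order they are $\epsilon\mathcal M_{JI}$, where
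\begin{equation}
\mathcal M_{JI}=\langle J|\,\sG\,\sL^\rin-\sL^\rout\,\sG\,|I\rangle\,.
\end{equation}
Here $I$ and $J$ are flavor states whose contents differ by one replacement $e\to\mu$. We obtain the balance law
\begin{multline}
\partial_\alpha\int d\Gamma\,v^\alpha g|S|^2=-\int d\Gamma\,D\,|S|^2\\
-\int dr\sum_{I,J}B_{IJ}\,|\mathcal M_{JI}|^2\,,\label{eq:balance}
\end{multline}
with
\begin{equation}
D_\Gamma=\kappa_e(\hat f_e-f_\mu)+\kappa_\mu(f_e-\hat f_\mu)\,.\label{eq:D}
\end{equation}

For type (1) the sum has a single term, with
\begin{align}
\mathcal M^*&=G_\mu S_1-G_eS_2\,,\label{eq:M1}\\
B&=Rf_{e1}(1-f_{\mu2})-\tilde Rf_{\mu2}(1-f_{e1})\,.\label{eq:B1}
\end{align}
For type (2), up to the exchanges $1\leftrightarrow2$ and $3\leftrightarrow4$,
\begin{equation}
\mathcal M^*=\begin{cases}S_1+S_2-2S_3&\text{for }ee\to\mu e\,,\\
2S_1-S_3-S_4&\text{for }e\mu\to\mu\mu\,,\\
S_1-S_3&\text{for }e\tau\to\mu\tau\,,\end{cases}\label{eq:M2}
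\end{equation}
where $\tau$ is any other flavor.

The weights $D$ and $B$ depend only on the background. Each is a forward minus backward rate for a collision in which one $\nu_e$ has been flipped to a $\nu_\mu$. In the language of ref.~\cite{FRflavomon}, they can be read as absorption minus emission of a flavor wave during that collision.

\emph{Proof that Crossings of Distributions or Rates are Necessary} -- We say that there is an \emph{FDD crossing} if $g$ takes both signs in the region of momentum, space, and time considered. If $g$ has one sign, we say that there is a \emph{rate crossing} if $D$ or some $B$ takes the opposite sign. The $B$ of flavor-blind channels are \emph{excluded} from this definition. The spatial region is either periodic or such that no coherence enters it.

\emph{Proposition 1.} If there is neither an FDD crossing nor a rate crossing, then $\mathcal N(t)=\int d^3x\,d\Gamma\,|g||S|^2$ never increases, and
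\begin{equation}
\Bigl(\int d^3x\,d\Gamma\,|\psi(t)|\Bigr)^2\le\mathcal N(0)\int d^3x\,d\Gamma\,|g(t)|\,.\label{eq:prop1}
\end{equation}
The last integral is at most the total number of neutrinos and antineutrinos, so there is no instability.

To prove this, take $g\ge0$; for $g\le0$ all signs reverse. For a flavor-blind channel, equation~\eqref{eq:M1} gives the same factor $|S_1-S_2|^2$ for a reaction and its reverse. By equation~\eqref{eq:B1}, their two weights add up to
\begin{multline}
R\,[g_1(1-f_{\mu2})+g_2f_{\mu1}]\\
+\tilde R\,[g_2(1-f_{\mu1})+g_1f_{\mu2}]\ge0\,.
\end{multline}
All other weights are non-negative by hypothesis. Hence the right side of equation~\eqref{eq:balance} is non-positive. On integrating over space, outgoing trajectories can only remove $g|S|^2$, so $d\mathcal N/dt\le0$. The Cauchy-Schwarz inequality gives equation~\eqref{eq:prop1} and completes the proof. Since equation~\eqref{eq:balance} is local, it also shows that a wave sent through such a region cannot carry out more $|g||S|^2$ than it brought in.

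We note three corollaries. First, the relaxation approximation is the case $R=0$, $\kappa_c=\Delta_\Gamma\ge0$, and $\hat f_c=f_c$, with a uniform background. Then $D=2\Delta_\Gamma g$ and a rate crossing is impossible. This is the theorem of ref.~\cite{Dasgupta}.

Second, if all collisions are flavor-blind reactions with matter, an FDD crossing remains necessary, for any kernels and any background. If emission and absorption are added and $g>0$, then $d\ln\mathcal N/dt\le\sup(-D/g)$. This bound involves only opacities and occupations, and not the refractive potential.

Third, suppose the scatterers have a local temperature $T$ and four-velocity $u$. Put $\mathcal E=E\,v_\alpha u^\alpha$, and assign each mode the degeneracy parameter
\begin{equation}
\eta_{c,\Gamma}=\frac{\mathcal E}{T}+\ln\frac{f_c}{1-f_c}\,.
\end{equation}
Detailed balance reads $\tilde R=R\,e^{(\mathcal E_\rout-\mathcal E_\rin)/T}$ for both types of reaction. Thus $B_{IJ}$ has the sign of $\sum_I\eta-\sum_J\eta$. For type (1) this is $\eta_{e1}-\eta_{\mu2}$. With all collisions on matter included, instability is therefore excluded if at each point \emph{some Fermi-Dirac spectrum at the matter temperature separates the flavors},
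\begin{equation}
f_e,\,\hat f_e\ \ge\ \varphi\equiv\frac{1}{e^{\mathcal E/T-\eta_*}+1}\ \ge\ f_\mu,\,\hat f_\mu\,.\label{eq:sep}
\end{equation}
No condition on $\hat f_c$ is needed if $\kappa_c=0$.

For type (2), each case in equation~\eqref{eq:M2} gives $\eta_{e1}-\eta_{\mu3}+\eta_{c2}-\eta_{c4}$ for some flavor $c$. These collisions are thus covered too if $\inf\eta_e-\sup\eta_\mu$ is at least the range of each $\eta_c$ over $\Gamma$. In particular, let the sources be thermal, with local chemical potentials $\mu_{\nu_c}$ and $\mu_{\nu_e}>\mu_{\nu_\mu}$ everywhere. With the full collision term, there is no $e$--$\mu$ instability if
\begin{equation}
|T\eta_{c,\Gamma}-\mu_{\nu_c}|\le\tfrac14(\mu_{\nu_e}-\mu_{\nu_\mu})\quad\text{for all }c,\,\Gamma\,.
\end{equation}
This is an explicit stable neighborhood of local equilibrium, and it involves no assumption on gradients.

\emph{Proof of a Nonlinear Bound} -- We return to equation~\eqref{eq:qke}, now with arbitrary $\sM^2$. Let $\sQ$ select $k<N$ flavors, put $\bar\sQ=1-\sQ$, and order the eigenvalues as $\lambda_1\ge\dots\ge\lambda_N$. For a number $\phi_\Gamma$, split $\rho-\phi=\delta_+-\delta_-$ into its positive and negative parts, and define
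\begin{equation}
\Phi_\Gamma=\Tr(\bar\sQ\delta_+)+\Tr(\sQ\delta_-)\ge0\,.
\end{equation}
We use two choices of $\phi$.

The first is $\phi=\lambda_k$, for which $\Phi=\lambda_1+\dots+\lambda_k-\Tr(\sQ\rho)$. By Ky Fan's principle~\cite{Fan}, this is the maximum of $\Tr[(\sP-\sQ)\rho]$ over projectors $\sP$ of rank $k$. For two flavors and diagonal $\rho$ it equals $\max(-g,0)$, and so measures the depth of the crossing. Its collisionless conservation is the argument of refs.~\cite{JohnsErgodic,FR1}.

The second is $\phi=\varphi$, with constant $T$, $u$, and $\eta_*$. Then $\Phi$ is the maximum of $\Tr[(\sP-\sQ)(\rho-\varphi)]$ over all projectors, a matrix analogue of Kruzhkov's entropy~\cite{Kruzhkov}. For diagonal $\rho$ it vanishes if $\varphi$ lies below the flavors in $\sQ$ and above the others.

Let $w_\Gamma$ be the largest minus the smallest of $\lambda_1,\dots,\lambda_N,\phi$. Let $\|\cdot\|$ be the Frobenius norm, $m^2=\|\sQ\sM^2\bar\sQ\|$, and $\mathcal F=\int d^3x\,d\Gamma\,\Phi$. The region is periodic, or has $\Phi=0$ on incoming trajectories.

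\emph{Proposition 2.} The coherence obeys $\|\sQ\rho\bar\sQ\|^2\le w\Phi$. Moreover,
\begin{equation}
\sqrt{\mathcal F(t)}\le\sqrt{\mathcal F(0)}+\frac{m^2}{2}\int_0^t\!dt'\Bigl(\int d^3x\,d\Gamma\,\frac{w}{E^2}\Bigr)^{1/2}\label{eq:prop2}
\end{equation}
in each of the following cases.

(a) All collisions are flavor-blind reactions with matter, and $\phi=\lambda_k$.

(b) All collisions are with matter of constant $T$ and $u$, and $\phi=\varphi$. The sources obey $\hat f_c\ge\varphi$ for flavors in $\sQ$ and $\hat f_c\le\varphi$ for the rest.

(c) The full collision term is present, $\phi=\lambda_k$, and the eigenvalues have no rate crossing up to time $t$. This means that, with $n_i=1$ for $i\le k$ and $n_i=0$ otherwise, all $\kappa_c(q_c-n_i)(\hat f_c-\lambda_i)$ are non-negative, as are all $B_{IJ}$ with $n_I>n_J$ outside the flavor-blind channels.

For the first claim, write $\sQ\delta_\pm\bar\sQ=(\sQ\delta_\pm^{1/2})(\delta_\pm^{1/2}\bar\sQ)$, and let $w_\pm$ be the operator norms of $\delta_\pm$. Then $w_++w_-=w$, and
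\begin{align}
\|\sQ\rho\bar\sQ\|&\le\sqrt{w_+\Tr(\bar\sQ\delta_+)}+\sqrt{w_-\Tr(\sQ\delta_-)}\nonumber\\
&\le\sqrt{w\Phi}\,.\label{eq:coh}
\end{align}

For the second claim, note that $\Phi$ is a Lipschitz function of $\rho$. It is thus absolutely continuous along each trajectory. At a time when both $\Phi$ and $\rho$ are differentiable, choose a maximizing $\sP$ that commutes with $\rho$ and hold it fixed. The trace being maximized then lies below $\Phi$ and touches it at that time, so their derivatives agree:
\begin{equation}
v^\alpha\partial_\alpha\Phi=\Tr\bigl[(\sP-\sQ)(-i[\sH,\rho]+\sC)\bigr]\,.
\end{equation}
This holds even at degenerate eigenvalues. In the commutator term $\sP$ drops out, and so does the diagonal $\sF_{\rm bkg}$. The neutrino potential integrates to a multiple of $\Tr(\sQ[\sF_\nu^\alpha,\sF_{\nu\alpha}])=0$. The mass term is at most $m^2\|\sQ\rho\bar\sQ\|/|E|$. With equation~\eqref{eq:coh} we find
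\begin{equation}
\frac{d\mathcal F}{dt}\le-\int d^3x\,W+m^2\Bigl(\mathcal F\int d^3x\,d\Gamma\,\frac{w}{E^2}\Bigr)^{1/2}.
\end{equation}
This integrates to equation~\eqref{eq:prop2} if $W\ge0$, which remains to be shown.

The function $b(x,y)=Rx(1-y)-\tilde Ry(1-x)$ is non-decreasing in $x$ and non-increasing in $y$ on $[0,1]^2$. A flavor-blind reaction and its reverse together contribute
\begin{multline}
\sum_{i\le k<j}\bigl[\,|\langle j_2|i_1\rangle|^2\,b(\lambda_{i1},\lambda_{j2})\\
-|\langle i_2|j_1\rangle|^2\,b(\lambda_{j1},\lambda_{i2})\bigr]
\end{multline}
to equation~\eqref{eq:Wsc}. The first $b$ is at least $b(\lambda_{k1},\lambda_{k2})$ and the second is at most this value. Both sets of overlaps sum to $k-\Tr(\sP_1\sP_2)$, so the total is non-negative. This proves (a). It also proves (c), where the remaining terms are non-negative by hypothesis.

In case (b), $\sP$ selects the eigenvalues above $\varphi$. Every term of equation~\eqref{eq:Wea} is then non-negative. Every weight in equation~\eqref{eq:Wsc} is at least $b(\varphi_1,\varphi_2)$, which vanishes by detailed balance. This completes the proof.

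Cases (a) and (b) place no condition on the later evolution. If the crossing and the seed coherence are small, so that $\mathcal F(0)$ is small, then $\mathcal F$ can grow only through vacuum mixing. The coefficient in equation~\eqref{eq:prop2} is optimal, since two-flavor vacuum oscillations of a monochromatic $\nu_e$ gas saturate it at short times.

\emph{Proof that FDD Crossings are Not Necessary} -- Consider a homogeneous two-flavor gas with constant $\kappa_e$ and $\kappa_\mu$. Let it scatter elastically and isotropically on matter at rest, with a constant rate $\sigma>0$ and $\sG={\rm diag}(a,1/a)$. The blocking factors cancel, so that
\begin{equation}
\sC^{\rm sc}=\sigma\bigl(\sG\langle\rho\rangle\sG-\tfrac12\{\sG^2,\rho\}\bigr)\,,
\end{equation}
where $\langle\cdot\rangle$ is the angular average at fixed $E$. Let $g^0_\Gamma>0$ be any shape with nonzero flux, $\int d\Gamma\,g^0\bv\neq0$, that is bounded by a multiple of $\varphi(1-\varphi)$ for some isotropic Fermi-Dirac spectrum $\varphi$.

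\emph{Proposition 3.} There are stationary solutions with FDD $g=\zeta g^0$, $\zeta>0$, that have an exponentially growing flavor mode. The ratio of $\sigma$ to the neutrino potential can be any positive number. One can arrange either (i) that scattering is flavor-blind, or (ii) that $D>0$ everywhere. The instability occurs for zero and for sufficiently small mass splitting.

Thus neither the condition on $D$ nor that on $B$ can be removed from Proposition 1.

To prove this, first set $\omega_E=0$. We seek $\psi$ in the form $e^{-i\Lambda_\alpha x^\alpha}$ times a function of $t$ and $\Gamma$, and remove this phase. Equation~\eqref{eq:lin} becomes
\begin{align}
\dot\psi&=ig\,v_\alpha A^\alpha+\sigma(\langle\psi\rangle-\psi)-\gamma\psi\,,\label{eq:model}\\
\gamma&=\tfrac12(\kappa_e+\kappa_\mu)+\tfrac12\sigma(a-1/a)^2\,.
\end{align}
Its lowest moments close exactly. With $\Theta^{\alpha\beta}=\sqrt2\GF\int d\Gamma\,g\,v^\alpha v^\beta$ and $A=(A^0,\bA)$,
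\begin{equation}
\dot A^\alpha=i\Theta^{\alpha\beta}A_\beta-\sigma\,(0,\bA)^\alpha-\gamma A^\alpha\,.\label{eq:mom}
\end{equation}

We use a standard argument for dissipation-induced instability~\cite{Marsden}. For $\gamma=0$, since $\Theta$ is real and symmetric,
\begin{equation}
\frac{d}{dt}\bigl(|A^0|^2-|\bA|^2\bigr)=2\sigma|\bA|^2\,.\label{eq:chetaev}
\end{equation}
A solution $A\propto e^{st}$ with $\re s=0$ would have $\bA=0$. The spatial part of equation~\eqref{eq:mom} then forces $A^0=0$, because the flux $\Theta^{i0}$ is nonzero. So no eigenvalue has $\re s=0$. Nor can all have $\re s<0$, because the solution starting from $A=(1,{\bf0})$ keeps $|A^0|\ge1$. The largest real part, $s_+$, is therefore positive. Restoring $\gamma$ shifts every eigenvalue by $-\gamma$, so there is growth whenever $\gamma<s_+$.

For such a growing solution, define
\begin{equation}
\psi=\frac{i}{s+\gamma+\sigma}\Bigl[g\,v_\alpha A^\alpha+\frac{\sigma\langle g\,v_\alpha A^\alpha\rangle}{s+\gamma}\Bigr]\,.
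\end{equation}
By equation~\eqref{eq:mom} its moments reproduce $A$, and it solves equation~\eqref{eq:model}. It is thus an eigenmode of the full linearized equation.

We must still make the background stationary. Fix $\sigma/\zeta$, which fixes $s_+/\sigma$. Take $\kappa_e=\kappa_\mu=\kappa>0$, and fix $\kappa/\sigma$ and $|a-1|$ small enough that $\gamma<s_+$. The diagonal equations are solved if the sources are
\begin{equation}
\hat f_c=f_c+\frac{\sigma G_c^2}{\kappa}\bigl(f_c-\langle f_c\rangle\bigr)\,.\label{eq:source}
\end{equation}
For (i), take $a=1$, $f_\mu=\varphi$, and $f_e=\varphi+g$. For (ii), take $a<1$ and
\begin{equation}
f_e=\varphi+\frac{g}{1-a^4}\,,\qquad f_\mu=\varphi+\frac{a^4g}{1-a^4}\,.
\end{equation}
The last term of equation~\eqref{eq:source} is then the same for both flavors, so $\hat f_e-\hat f_\mu=g$ and $D=2\kappa g>0$. In this case even the sources do not cross. In both cases $f_c$ and $\hat f_c$ differ from $\varphi$ by at most a constant times $\zeta\varphi(1-\varphi)$. They are valid occupations for small $\zeta$.

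With masses, the angular moments still close at each $E$. The condition for a mode is the vanishing of a $4\times4$ determinant built from energy integrals with denominators $s+\gamma+i\omega_E$ and $s+\gamma+\sigma+i\omega_E$. It is analytic for $\re s>0$. By dominated convergence it tends locally uniformly to its massless form as the splitting goes to zero. Hurwitz's theorem then shows that the growing root persists. This completes the proof.

As an illustration, let the energy-integrated FDD be proportional to $1+\beta\cos\theta$, with $0<\beta<1$, and put $\mu_0=\Theta^{00}$. The $(A^0,A^z)$ block of equation~\eqref{eq:mom} gives
\begin{align}
\re s&=\re\sqrt{\Bigl(\frac\sigma2+\frac{2i\mu_0}{3}\Bigr)^2+\frac{\beta^2\mu_0^2}{9}}-\frac\sigma2-\gamma\nonumber\\
&\to\frac\sigma2\biggl[\frac{1}{\sqrt{1-\beta^2/4}}-1\biggr]-\gamma\quad(\mu_0\gg\sigma)\,.
\end{align}
For $\beta=4/5$ the limit is about $0.046\,\sigma-\gamma$. The growth is collective, since $\re s=-\gamma$ when the neutrino potential is switched off.

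The anisotropic source can be thermal matter drifting relative to the scatterers. Take $a=1$, $\kappa_\mu=0$, and $\hat f_e$ a boosted Fermi-Dirac spectrum with nonzero chemical potential. With $\zeta=\kappa_e/(\kappa_e+\sigma)<1/2$, a stationary solution is
\begin{align}
f_e&=\langle\hat f_e\rangle+\zeta\bigl(\hat f_e-\langle\hat f_e\rangle\bigr)\,,\nonumber\\
f_\mu&=\langle\hat f_e\rangle-2\zeta\bigl(\langle\hat f_e\rangle-\min\nolimits_\bv\hat f_e\bigr)\,.
\end{align}
Its FDD is $\zeta$ times a fixed positive shape with nonzero flux. At fixed $\sigma/\zeta$ one has $s_+\propto\zeta$ and $\gamma=O(\zeta^2)$, so the gas is unstable for small $\zeta$.

\emph{Discussion \& Outlook} -- Beyond the relaxation approximation, the absence of an FDD crossing does not guarantee flavor stability. The absence of both FDD and rate crossings does. The additional test uses only the distributions and kernels of a classical transport calculation. For example, if only the electron flavor is emitted and absorbed and the other channels are flavor-blind, one checks whether the $\nu_\mu$ distribution crosses the \emph{equilibrium} $\nu_e$ distribution, as well as the actual one.

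Gain without inverted populations has precedents in lasing without inversion~\cite{Kocharovskaya,Harris}. The role of the flux in our example recalls Castaing's instability of spin-polarized gases~\cite{Castaing}.

The example also carries a warning for local stability analyses. If one keeps only the isotropic flavor-blind scattering and freezes the background, equation~\eqref{eq:chetaev} predicts growth for every FDD with a flux. Proposition 1 shows that, without a crossing, this growth cannot accumulate on a background that obeys its own transport equation. This supports the emphasis on self-consistent backgrounds in ref.~\cite{JohnsNagakura}. For waves in matter gradients, equation~\eqref{eq:balance} is an exact counterpart of the geometrical-optics transport of wave action in ref.~\cite{FRrays}.

Our results have limitations. The criterion is necessary, and we do not claim that it is sufficient. It rests on mean-field refraction and Boltzmann collisions, without helicity or pairing correlations. With neutrino-neutrino collisions, or flavor-dependent collisions in nonuniform matter, the nonlinear bound holds only until a rate crossing develops. We have not shown that a rate crossing in neutrino-neutrino collisions alone can cause instability. Our unstable examples use energy-independent rates and an anisotropic source. Whether rate crossings drive appreciable conversion in supernovae or mergers is a question for transport simulations, and equations~\eqref{eq:D} and \eqref{eq:B1} identify the regions to examine.

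\end{document}
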